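\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uG}{\underline{G}}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Convex equipartitions of intrinsic volumes]{Convex equipartitions of intrinsic volumes need a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that if $n\geq 2$ is not a prime power and $d\geq 10n^3$,
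  then some convex body in $\Reals^d$ has no partition into $n$ convex
  pieces with equal intrinsic volumes. Thus the prime power hypothesis
  in the equipartition theorem of Hubard, Aronov and Karasev is
  necessary, even for the classical functionals of convex geometry.
  One body serves for all such $n$ at once, and it can be taken to be a
  polytope or to be smooth.
\end{abstract}
\maketitle

\section{Introduction}

Six people are to share a convex block of cheese, and they are hard to
please. Everybody wants a convex piece, and all the pieces must weigh
the same. The pieces will be dipped in wax for the trip home, and they
must also take the same amount of wax, however thick the coat. Can it
be done?

By Steiner's formula, the guests are asking for pieces that agree in
each of the intrinsic volumes $V_1,\ldots,V_d$. Here $V_d$ is the
volume, $2V_{d-1}$ is the surface area, and $V_1$ is proportional to the
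mean width. Call a partition of a convex body into convex bodies
\emph{fair} if it has this property. In the plane, the existence of fair
partitions is the problem of Nandakumar and Ramana Rao~\cite{nr}. Hubard
and Aronov~\cite{ha}, and independently Karasev~\cite{k}, proved that if
$n$ is a prime power, then every convex body in $\Reals^d$ can be cut
into $n$ convex pieces of equal measure on which $d-1$ given continuous
functionals agree. In particular, it has a fair partition into $n$
pieces \cite[Theorem~1.3 and Remark~1.4]{kha}. We prove the converse.

\begin{theorem}\label{main}
  Let $n\geq 2$. Every convex body, in every dimension, has a fair
  partition into $n$ pieces if and only if $n$ is a prime power.
\end{theorem}

This is a consequence of a more precise statement, in which a single body
distinguishes the prime powers from all other numbers up to a given
bound.

\begin{theorem}\label{extra}
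  Let $m\geq 6$ and $d\geq 10m^3$. There is a convex body
  $K\subset\Reals^d$ such that, for $2\leq n\leq m$, the body $K$ has a
  fair partition into $n$ pieces if and only if $n$ is a prime power.
  Such bodies form an open set in the Hausdorff metric, so they include
  polytopes and smooth strictly convex bodies.
\end{theorem}

The ``if'' parts are the results just quoted. Our contribution is the
``only if'' parts, which concern all convex partitions and not just power
diagrams. The proof combines dimension counts in tame geometry with one
theorem from equivariant topology.

Earlier geometric results for general $n$ pointed in the opposite
direction. Any $d$ absolutely continuous measures in $\Reals^d$ can be
split evenly into any number of convex parts~\cite{k,s}. Akopyan,
Avvakumov and Karasev~\cite{aak} showed that one of the measures can be
replaced by an arbitrary continuous functional. This settles the planar
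problem, and gives equal volumes and surface areas for all $n$ and all
$d\geq2$. They also describe what stops their method at two non-additive
functionals. On the negative side, Blagojevi\'c and Ziegler~\cite{bz}
proved that the Borsuk--Ulam-type theorem behind \cite{ha,k} fails unless
$n$ is a prime power. This yields functions that cannot be equalized, but
the value they assign to a piece may depend on the whole partition. See
\cite[Section~3]{rs} for a survey. Our topological input is a theorem of
Avvakumov, Karasev and Skopenkov~\cite{aks}, which extends one of
\"Ozaydin~\cite{oz}. The plan of turning such an equivariant map into a
geometric counterexample comes from the work of Mabillard and
Wagner~\cite{mw} on the topological Tverberg problem. Our way of doing so
is different, since the functionals are prescribed and only the body can
be changed.

\section{Intrinsic Volumes and Tame Sets}

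We write $B^k$ for the closed unit ball of $\Reals^k$ and $\omega_k$ for
its volume. A \emph{convex body} is a compact convex set with interior,
and convergence of compact sets refers to the Hausdorff metric. If
compact convex sets $M_\nu$, $M'_\nu$ converge to $M$, $M'$ and
$M\cap M'$ has interior, then $M_\nu\cap M'_\nu\to M\cap M'$. For this and
the following fact see~\cite{sch}. Formula~\eqref{wills} is due to
Hadwiger~\cite{had}, and follows from~\eqref{steiner} by integration.

\begin{fact}\label{fact:convex}
  For a nonempty compact convex set $M\subset\Reals^k$ and
  $\rho,\lambda>0$,
  \begin{align}
    \vol(M+\rho B^k)&=\sum_{j=0}^k\omega_{k-j}\rho^{k-j}V_j(M),\label{steiner}\\
    \int_{\Reals^k}e^{-\pi\dist(x,M)^2/\lambda^2}\,dx&=\sum_{j=0}^k\lambda^{k-j}V_j(M).\label{wills}
  \end{align}
  The functional $V_j$ is monotone, homogeneous of degree $j$, invariant
  under isometries, and Lipschitz on the convex subsets of a fixed ball.
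  It is the invariant measure of the set of $(k-j)$-flats meeting $M$.
  Hence $V_j(M)\leq\sum_iV_j(M_i)$ whenever finitely many compact convex
  sets $M_i$ cover $M$, where $V_j(\emptyset)=0$.
\end{fact}

\subsection{Volumes in families}
Intrinsic volumes of semialgebraic sets need not depend semialgebraically
on parameters, so we count dimensions in a larger class. By
\emph{definable} we mean definable in the o-minimal structure
$\Reals_{\mathrm{an},\exp}$ of~\cite{dm}. Only the following properties
are used. For (a)--(c) see~\cite{vdd}, and for (d) see~\cite{lr,clr}.

\begin{fact}\label{fact:tame}
  \begin{enumerate}
  \item[(a)] Semialgebraic sets are definable, and so is every set or map
    described by a first-order formula in terms of definable ones.
  \item[(b)] Definable sets have a dimension, which extends the usual one
    and does not increase under closure or definable maps. If a definable
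    map has image of dimension at most $p$ and fibers of dimension at
    most $q$, then its domain has dimension at most $p+q$. A definable
    subset of $\Reals^k$ of dimension less than $k$ is nowhere dense.
  \item[(c)] A definable surjection has a definable section.
  \item[(d)] The volume of a member of a semialgebraic family of bounded
    sets is a definable function of the parameters.
  \end{enumerate}
\end{fact}

By (d) and \eqref{steiner}, the intrinsic volumes are definable on every
semialgebraic family of compact convex sets.

\section{The Idea}

When $n$ is not a prime power, there is a continuous and equivariant way
to assign to a partition $n$ points of the plane, one for each piece and
not all equal. Two things separate this from a counterexample. The point
assigned to a piece depends on the other pieces, and it has nothing to do
with intrinsic volumes. We spend almost all of the intrinsic volumes on
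the first difficulty and three of them on the second.

We start from a body that is invariant under the rotations of a subspace
$\Reals^r$ of codimension seven. Up to these rotations, a piece is
described by $O(n^2)$ numbers, while it has $d$ intrinsic volumes. So the
equations of a fair partition are highly redundant, and small changes of
the body can impose strong conditions on their solutions. We make three
such changes, each much smaller than the one before.

First we cut off some small caps, keeping the symmetry. This forces the
solutions to be close to partitions of $\Reals^r$ into cones, multiplied
by $\Reals^7$. Next we break the symmetry generically. The conical
partitions that survive are \emph{rigid}: the normal of a single wall
determines the entire partition. On them, the equivariant map is a
function of one piece, and this function can be approximated by linear
combinations of functionals $\Gamma\mapsto\min_\Gamma G$ with $G$ convex.
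Finally we shave the body so that these minima appear, to first order, in
the volumes of three coordinate projections of a piece. A linear map turns
the three projection volumes into $V_2$, $V_4$ and $V_6$.

\section{Continuity Lemmas}

From now on $m\geq6$ and $d\geq10m^3$ are fixed, and $n$ ranges over the
integers between $2$ and $m$ that are not prime powers. Put $r=d-7$ and
write the points of $\Reals^d$ as
\[
  (w,x)\in\Reals^7\times\Reals^r,\qquad
  w=(z,y),\qquad z=(z^1,z^2,z^3)\in(\Reals^2)^3,\quad y\in\Reals .
\]
For a compact convex set $M\subset\Reals^d$, let $M_w=\{x:(w,x)\in M\}$,
and let $\pi_kM$ be its projection to the coordinates $(z^1,\ldots,z^k)$.
Define
\[
  a_k(M)=\vol_{2k}(\pi_kM)\quad(1\leq k\leq3),\qquad
  b_j(M)=\int_{\Reals^7}V_j(M_w)\,dw\quad(1\leq j\leq r).
\]
Then $b_r$ is the volume. By \eqref{steiner}, $\omega_{r-j}b_j(M)$ is the
coefficient of $\rho^{r-j}$ in $\vol(M+\rho(\{0\}\times B^r))$. So $b_j$ is
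continuous, and it is definable on semialgebraic families. It is also
invariant under the group $O(r)$ acting on $x$.

An \emph{array} is a family $\ell=(\ell_{ik})$, $1\leq i\neq k\leq n$, of
affine functions on $\Reals^d$ with unit gradients, such that
$\ell_{ki}=-\ell_{ik}$. Its \emph{cells}
\[
  C_i(\ell)=\{\ell_{ik}\leq0\text{ for all }k\neq i\}
\]
have disjoint interiors. Every partition of a convex body $K$ into $n$
convex bodies consists of the \emph{pieces} $K\cap C_i(\ell)$ of some
array, as one sees by choosing a separating hyperplane for each pair. We
say that $\ell$ \emph{splits} $K$ if all its pieces have volume
$\vol(K)/n$; in that case they cover $K$. Let $\cE(K)$ be the set of
arrays, for all our values of $n$, that split $K$ into pieces agreeing in
each of $b_1,\ldots,b_r$.

\begin{lemma}\label{compact}
  Suppose that convex bodies $K_\nu$ converge to a convex body $K$, and
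  that $\ell^\nu$ splits $K_\nu$. Then a subsequence of $\ell^\nu$
  converges to an array that splits $K$, and the pieces converge to its
  pieces. In particular, if an open set of arrays contains $\cE(K)$, then
  it contains $\cE(K')$ for all $K'$ close to $K$.
\end{lemma}

\begin{proof}
  The hyperplanes of $\ell^\nu$ meet $K_\nu$, so the arrays are bounded.
  By Blaschke's selection theorem we may assume that $n$ is constant,
  that $\ell^\nu\to\ell$, and that the pieces converge to convex bodies
  $M_i\subset K\cap C_i(\ell)$ of volume $\vol(K)/n$. The cells have
  disjoint interiors, so these inclusions are equalities. The last claim
  follows from the continuity of the $b_j$.
\end{proof}

The next lemma replaces the intrinsic volumes by the $a_k$ and $b_j$. Let
\[
  D_\lambda(z^1,z^2,z^3,y,x)=(\lambda^4z^1,\lambda^3z^2,\lambda^2z^3,\lambda y,x).
\]

\begin{lemma}\label{stretch}
  Suppose that no array in $\cE(K)$ has pieces agreeing in each of
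  $a_1,a_2,a_3$. Then, for large $\lambda$, the body $D_\lambda K$ has no
  fair partition into $n$ pieces for any of our values of $n$.
\end{lemma}

\begin{proof}
  Let $T$ be a diagonal matrix whose first $s$ entries tend to infinity
  and whose other entries are $1$. Uniformly for $M$ in a fixed ball,
  \[
    \frac{\vol(TM+\rho B^d)}{\det T}=\vol(M+\rho T^{-1}B^d)
    \longrightarrow\vol\bigl(M+\rho(\{0\}\times B^{d-s})\bigr).
  \]
  Comparing coefficients, $V_{s+j}(TM)/\det T$ converges uniformly to the
  integral over $\Reals^s$ of the $j$-th intrinsic volume of the slices of
  $M$. For $s=7$ this says that $V_{7+j}(D_\lambda M)/\det D_\lambda\to b_j(M)$.

  For $s=2k$, write $\lambda^{k-4}D_\lambda=TT'$, where $T$ is as above
  and $T'$ is a diagonal matrix of norm $1$ whose first $2k$ entries are
  $1$. The case $j=0$, applied to $T'M$, shows that a positive multiple of
  $V_{2k}(D_\lambda M)$ converges uniformly to $a_k(M)$.

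  If $D_\lambda K$ had fair partitions for arbitrarily large $\lambda$, we
  could pull them back to $K$ and take a limit by Lemma~\ref{compact}. The
  limiting pieces would agree in all $a_k$ and $b_j$.
\end{proof}

We also need a first variation. For $g\in C^2(\Sphere^{r-1})$, let
$B[g]\subset\Reals^r$ be the star body with radial function $1+g$. It is
convex when $g$ is small in $C^2$. Let $\Gamma\subset\Reals^r$ be a
polyhedral cone with interior. Denote by $\gamma(F)$ its external angle at
a face $F$, which is $1$ for $F=\Gamma$ and $1/2$ for a facet. With
$\cH^k$ the Hausdorff measure, define measures on $\Sphere^{r-1}$ by
\[
  \mu_j^\Gamma=\sum_{f=j}^{r}c_{j,f}\sum_{\dim F=f}\gamma(F)\,\cH^{f-1}|_{F\cap\Sphere^{r-1}}
  \qquad(1\leq j\leq r),
\]
where
$c_{j,f}=\binom{f-1}{j-1}\int_0^\infty2\pi\tau^{f-j+1}e^{-\pi\tau^2}d\tau>0$.

\begin{lemma}\label{variation}
  Let $C_\nu\subset\Reals^r$ be polyhedra given by affine inequalities
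  whose coefficients converge to those of a system of nonzero linear
  inequalities defining $\Gamma$, and let $\eta_\nu\to0^+$. Then
  \[
    \frac{V_j(B[\eta_\nu g]\cap C_\nu)-V_j(B^r\cap C_\nu)}{\eta_\nu}
    \longrightarrow\int g\,d\mu_j^\Gamma .
  \]
  Once the coefficients are close to their limits and $\eta_\nu g$ is
  small, the quotient is bounded in terms of $\Gamma$ and $\max|g|$. The
  limit depends continuously on $(g,\Gamma)$.
\end{lemma}

\begin{proof}
  Put $M_\nu=B^r\cap C_\nu$ and $M'_\nu=B[\eta_\nu g]\cap C_\nu$. Both
  contain a fixed small ball, and both lie between the two bodies
  $(1\pm\eta_\nu\max|g|)B^r\cap C_\nu$. Contracting towards the center of
  the small ball shows that their Hausdorff distance is $O(\eta_\nu)$.
  This gives the bound.

  Fix $x\in\Reals^r$ and let $p$ be its nearest point in $\Gamma$. If
  $|p|<1$, then $\dist(x,M'_\nu)=\dist(x,M_\nu)$ for large $\nu$. The case
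  $|p|=1$ occurs on a null set. Suppose that $|p|>1$ and let
  $\theta=p/|p|$. We claim that
  \begin{equation}\label{envelope}
    \frac{\dist(x,M'_\nu)^2-\dist(x,M_\nu)^2}{\eta_\nu}\longrightarrow-2(|p|-1)\,g(\theta).
  \end{equation}
  The functions $u_\nu(s)=\dist(x,sB^r\cap C_\nu)^2$ are convex, and near
  $s=1$ they converge to $(|p|-s)^2+|x-p|^2$. By monotonicity of slopes,
  for every constant $c$,
  \[
    \bigl(u_\nu(1+c\eta_\nu)-u_\nu(1)\bigr)/\eta_\nu\longrightarrow-2c(|p|-1).
  \]
  Let $c'<g(\theta)<c''$. In a fixed neighborhood of $\theta$, the body
  $B[\eta_\nu g]$ lies between $(1+c'\eta_\nu)B^r$ and
  $(1+c''\eta_\nu)B^r$. The intersections of these three bodies with
  $C_\nu$ converge to $B^r\cap\Gamma$, so their nearest points to $x$
  converge to $\theta$. Thus, for large $\nu$,
  \[
    u_\nu(1+c''\eta_\nu)\leq\dist(x,M'_\nu)^2\leq u_\nu(1+c'\eta_\nu),
  \]
  and \eqref{envelope} follows.

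  The bound on the Hausdorff distance allows us to use dominated
  convergence in \eqref{wills}. The sum of our quotients with weights
  $\lambda^{r-j}$ therefore tends to
  \begin{equation}\label{limit}
    \int_{\{|p|>1\}}\frac{2\pi}{\lambda^2}(|p|-1)\,g\Bigl(\frac p{|p|}\Bigr)\,
    e^{-\pi((|p|-1)^2+|x-p|^2)/\lambda^2}\,dx ,
  \end{equation}
  which is continuous in $(g,\Gamma)$. Split the integral according to the
  face $F$ whose relative interior contains $p$, and let $f=\dim F$. The
  vector $x-p$ ranges over the normal cone of $F$ and contributes the
  factor $\gamma(F)\lambda^{r-f}$. In polar coordinates with
  $|p|=1+\lambda\tau$, the integral over $p$ is
  \[
    \int_{F\cap\Sphere^{r-1}}g\,d\cH^{f-1}\cdot
    \int_0^\infty2\pi\tau e^{-\pi\tau^2}(1+\lambda\tau)^{f-1}\,d\tau .
  \]
  So \eqref{limit} equals $\sum_j\lambda^{r-j}\int g\,d\mu_j^\Gamma$. This
  holds for all $\lambda>0$, and we may compare coefficients.
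\end{proof}

\section{Counting Dimensions}

An array $P$ is \emph{conical} if its entries are linear functions of $x$
alone and its cells have interior and cover $\Reals^d$. The cells are then
$\Reals^7\times\Gamma_i$, where the polyhedral cones $\Gamma_i$ partition
$\Reals^r$. We call them the cones of $P$ and write $\Gamma_i\in P$. Let
$\cP$ be the set of conical arrays whose cones have equal solid angles. By
Lemma~\ref{compact}, applied to a ball, $\cP$ is compact.

Let $Z\subset(\Reals^2)^3$ be the product of three discs of radius $1/4$
centered at the origin. Our starting body is
\[
  K_0=B^d\cap\{z\in Z\}.
\]
Its nonempty slices are the balls $R(w)B^r$, where $R(w)=\sqrt{1-|w|^2}$.

A cell is given by at most $m-1$ affine inequalities. Some element of
$O(r)$ moves it to a \emph{reduced} polyhedron, by which we mean one given
by $m-1$ inequalities that involve only $w$ and the first $m-1$
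coordinates of $x$. A reduced polyhedron is described by
\[
  A=(m-1)(m+7)
\]
real numbers. This number does not depend on $r$.

\subsection{Forcing the pieces to be cones}

\begin{lemma}\label{pin}
  There is a definable family of polyhedra $W_\delta\supset(1-\delta)B^7$,
  indexed by small $\delta>0$ and given by a fixed number of inequalities,
  such that the bodies $K_\delta=K_0\cap\{w\in W_\delta\}$ have the
  following property. If $\delta_\nu\to0$ and
  $\ell^\nu\in\cE(K_{\delta_\nu})$, then every limit point of $\ell^\nu$
  belongs to $\cP$.
\end{lemma}

\begin{proof}
  Choose affinely independent points $e_1,\ldots,e_8\in\Sphere^6$ whose
  $z$-components are interior to $Z$. Let $U_\alpha$ be the open ball of
  radius $\delta$ about $(e_\alpha,0)\in\Reals^d$, with $\delta$ so small
  that these balls are disjoint and lie in $\{z\in Z\}$. Put $Q=mA+1$,
  and note that $Q\leq2m^3\leq r$. For each $\alpha$, choose distinct
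  points $e_{\alpha1},\ldots,e_{\alpha Q}\in\Sphere^6$ at distance less
  than $\delta$ from $e_\alpha$. For $t=(t_{\alpha q})$ in the
  $8Q$-dimensional box $\eps^q\leq t_{\alpha q}\leq2\eps^q$, let
  \[
    K^t=K_0\cap\{\langle w,e_{\alpha q}\rangle\leq1-t_{\alpha q}
    \text{ for all }\alpha,q\}.
  \]
  We take $\eps<\delta/2$ so small that the caps of $B^d$ of depth
  $2\eps$ at the points $(e_{\alpha q},0)$ are disjoint and lie in the
  respective balls $U_\alpha$. We claim that, if $\eps$ is small enough,
  then some $t$ satisfies
  \begin{equation}\label{meets}
    \text{every piece of every array in $\cE(K^t)$ meets every $U_\alpha$.}
  \end{equation}

  Fix $n$ and $\alpha$. By relabeling, it is enough to consider the first
  piece. Let $Y$ be the definable set of tuples $(C_1,\ldots,C_n,t)$, with
  each $C_i$ reduced, for which there is $\ell\in\cE(K^t)$ such that each
  $C_i(\ell)$ is in the $O(r)$-orbit of $C_i$ and $K^t\cap C_1(\ell)$
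  misses $U_\alpha$. Suppose that $(C_1,\ldots,C_n,t)$ and
  $(C_1,\ldots,C_n,t')$ belong to $Y$, and that $t$ and $t'$ agree except
  possibly in the $Q$ coordinates with first index $\alpha$. We show that
  $t=t'$.

  The bodies $K^t$ and $K^{t'}$ coincide outside $U_\alpha$, so
  $K^t\cap C_1=K^{t'}\cap C_1$. By the definition of $\cE$ and by
  $O(r)$-invariance,
  \begin{equation}\label{sums}
    \sum_ib_j(K^t\cap C_i)=n\,b_j(K^t\cap C_1)=\sum_ib_j(K^{t'}\cap C_i).
  \end{equation}
  Let $\sigma_j(w)=\sum_iV_j\bigl(R(w)B^r\cap(C_i)_w\bigr)$. If the slice
  of $K^t$ or of $K^{t'}$ at $w$ is nonempty, then it is covered by
  congruent copies of the sets in this sum. For such $w$,
  Fact~\ref{fact:convex} gives
  \[
    R(w)^jV_j(B^r)\leq\sigma_j(w)\leq mR(w)^jV_j(B^r).
  \]
  The difference of the two outer sums in \eqref{sums} is a signed sum of
  integrals of $\sigma_j$ over $Q$ slabs. The $q$-th slab is the part of
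  $B^7$ in which $1-\langle w,e_{\alpha q}\rangle$ lies between
  $t_{\alpha q}$ and $t'_{\alpha q}$. The integral of $R^j$ over the
  section of $B^7$ at depth $\tau$ is a positive constant times
  $(2\tau-\tau^2)^{3+j/2}$. Hence
  \[
    \sum_{q=1}^Q\theta_{jq}\,\eps^{q(3+j/2)}\,(t_{\alpha q}-t'_{\alpha q})=0
    \qquad(1\leq j\leq Q),
  \]
  where the $\theta_{jq}$ lie between two positive constants that depend
  only on $m$ and $r$. In the determinant of this system, the term of a
  permutation $q\mapsto j(q)$ carries $\eps$ to the power
  $\sum_qq(3+j(q)/2)$. By the rearrangement inequality, only the
  order-reversing permutation minimizes this exponent. So for small
  $\eps$ the determinant is nonzero for all such $\theta_{jq}$, and
  $t=t'$.

  Thus the fibers of $Y$ over $(C_1,\ldots,C_n)$ have dimension at most
  $7Q$, and $\dim Y\leq nA+7Q<8Q$. The parameters $t$ that violate
  \eqref{meets} lie in the projections of finitely many such sets, which
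  cannot cover the box. This proves the claim.

  Condition \eqref{meets}, together with $0<t_{\alpha q}\leq\delta$, is a
  definable condition on $\delta$, the $e_{\alpha q}$ and $t$. By
  Fact~\ref{fact:tame}(c), we can choose the $e_{\alpha q}$ and $t$ as
  definable functions of $\delta$. This defines $W_\delta$.

  If $\ell\in\cE(K_\delta)$, then both closed sides of each of its
  hyperplanes meet $U_\alpha$, so $|\ell_{ik}(e_\alpha,0)|\leq\delta$.
  Therefore the entries of a limit array vanish on $\Reals^7\times\{0\}$.
  By Lemma~\ref{compact} this array splits $K_0$, which is
  $O(r)$-invariant, so its cones have equal solid angles.
\end{proof}

Fix this family, and write $b=(b_1,\ldots,b_{r-1})$. Let
$\Lambda\subset\Reals^{r-1}$ be the closure of the set of all vectors
\[
  s\,\bigl(b(K_\delta\cap C)-b(K_\delta\cap C')\bigr),
\]
where $s\in\Reals$, the index $\delta$ is arbitrary, and $C,C'$ are
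intersections of at most $m-1$ halfspaces. We may take $C$ and $C'$ to be
reduced. So $\Lambda$ is definable, and
\begin{equation}\label{small}
  \dim\Lambda\leq2A+2 .
\end{equation}

For $h=(h_1,\ldots,h_{r-1})\in C^2(\Sphere^{r-1})^{r-1}$, put
\begin{align*}
  \varphi_h(\Gamma)&=\Bigl(\int h_j\,d\mu_j^\Gamma\Bigr)_{j=1}^{r-1},\\
  \cP_h&=\{P\in\cP:\varphi_h(\Gamma)-\varphi_h(\Gamma')\in\Lambda
  \text{ for all }\Gamma,\Gamma'\in P\}.
\end{align*}
The set $\cP_h$ is compact and invariant under relabeling. Every choice of
$h$ can be imposed by perturbing the body, in the following sense.

\begin{lemma}\label{perturb}
  For every $h$ and every open set of arrays $\cU\supset\cP_h$, there is a
  convex body $K_*$ with $\cE(K_*)\subset\cU$ and
  \[
    \tfrac34B^d\cap\{z\in Z\}\subset K_*\subset2B^d\cap\{z\in Z\}.
  \]
\end{lemma}

\begin{proof}
  The powers of $R$ are linearly independent on $\{|w|<1/4\}$. So there
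  are smooth functions $\chi_1,\ldots,\chi_{r-1}$, compactly supported
  there, such that, for $1\leq j,k\leq r-1$, the integral
  $\int\chi_kR^j\,dw$ is $1$ if $j=k$ and $0$ otherwise. Let
  $g_w=\sum_k\chi_k(w)h_k$ and
  \[
    B_\eta=\{(w,x):|w|\leq1,\ x\in R(w)B[\eta g_w]\}.
  \]
  For small $\eta$, the boundary of $B_\eta$ is $C^2$-close to the unit
  sphere, so $B_\eta$ is convex. Put
  $K_{\delta,\eta}=B_\eta\cap\{z\in Z,\ w\in W_\delta\}$.

  Take $\delta_\nu\to0$. By Lemma~\ref{compact} we can choose
  $0<\eta_\nu<1/\nu$ so that every array in $\cE(K_{\delta_\nu,\eta_\nu})$
  is within $1/\nu$ of one in $\cE(K_{\delta_\nu})$. We claim that
  $K_*=K_{\delta_\nu,\eta_\nu}$ works for large $\nu$. The two inclusions
  are clear. If the claim fails, then along a subsequence there are arrays
  $\ell^\nu\in\cE(K_{\delta_\nu,\eta_\nu})$ converging to some
  $P\notin\cU$. By Lemma~\ref{pin}, $P\in\cP$. Let $\Gamma_i$ be its cones
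  and let $C_i^\nu=C_i(\ell^\nu)$.

  The slices of $K_{\delta,\eta}$ and $K_\delta$ differ only for
  $|w|<1/4$, where they are $R(w)B[\eta g_w]$ and $R(w)B^r$. By
  Lemma~\ref{variation} and dominated convergence, for $j\leq r-1$,
  \begin{multline*}
    \frac{b_j(K_{\delta_\nu,\eta_\nu}\cap C_i^\nu)-b_j(K_{\delta_\nu}\cap C_i^\nu)}{\eta_\nu}\\
    \longrightarrow\int R(w)^j\Bigl(\int g_w\,d\mu_j^{\Gamma_i}\Bigr)dw
    =\int h_j\,d\mu_j^{\Gamma_i}.
  \end{multline*}
  The first term of the numerator does not depend on $i$. Consequently
  \[
    \varphi_h(\Gamma_i)-\varphi_h(\Gamma_k)=\lim_{\nu\to\infty}
    \frac{b(K_{\delta_\nu}\cap C_k^\nu)-b(K_{\delta_\nu}\cap C_i^\nu)}{\eta_\nu}\in\Lambda .
  \]
  So $P\in\cP_h\subset\cU$, a contradiction.
\end{proof}

\subsection{Forcing rigidity}
For a polyhedral cone $\Gamma\subset\Reals^r$ with interior, let
$N(\Gamma)$ be the span of its facet normals. It contains the normal of
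every hyperplane through the origin that has $\Gamma$ on one side. For a
conical array let $N(P)=\sum_{\Gamma\in P}N(\Gamma)$; this is the span of
the gradients of its entries. Finally, let
\[
  \bar x(\Gamma)=\int_\Gamma x\,e^{-|x|^2/2}\,dx ,
\]
which is an interior point of $\Gamma$. Note that
$\sum_{\Gamma\in P}\bar x(\Gamma)=0$.

\begin{lemma}\label{normals}
  The vectors $\bar x(\Gamma)$, $\Gamma\in P$, span $N(P)$.
\end{lemma}

\begin{proof}
  Let $v$ denote the outer unit normal. By the divergence theorem,
  \[
    \langle\bar x(\Gamma),u\rangle=-\int_{\partial\Gamma}\langle v,u\rangle\,e^{-|x|^2/2}\,d\cH^{r-1}
    \qquad(u\in\Reals^r).
  \]
  In particular $\bar x(\Gamma)\in N(\Gamma)$. Suppose that $u$ is
  orthogonal to all the $\bar x(\Gamma)$. If $u\in\Gamma$, then
  $\langle v,u\rangle\leq0$ on all facets of $\Gamma$, and the formula
  forces $u\perp N(\Gamma)$. So the cones that contain $u$ are invariant
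  under translation by $\pm u$. They cover a neighborhood of $u$, hence a
  neighborhood of the origin, hence all of $\Reals^r$. Thus they are all
  the cones of $P$, and $u\perp N(P)$.
\end{proof}

The next lemma is where we use that intrinsic volumes are not additive.

\begin{lemma}\label{independent}
  Let $P,P'$ be conical arrays and $1\leq j\leq r-1$. The measures
  $\mu_j^\Gamma$, where $\Gamma$ runs over the distinct cones that occur in
  $P$ or $P'$, are linearly independent.
\end{lemma}

\begin{proof}
  Suppose that $\sum\xi_\Gamma\mu_j^\Gamma=0$. Faces of different
  dimensions contribute mutually singular measures, and $c_{j,r}$ and
  $c_{j,r-1}$ are positive. So, in $\Reals^r$,
  \[
    \sum\xi_\Gamma1_\Gamma=0\quad\cH^r\text{-a.e.},\qquad
    \sum\xi_\Gamma1_{\partial\Gamma}=0\quad\cH^{r-1}\text{-a.e.}
  \]
  Say that two cones overlap if their interiors meet. By the first
  identity, $\xi_\Gamma=0$ if $\Gamma$ occurs in both arrays, and
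  $\xi_\Gamma=-\xi_{\Gamma'}$ if $\Gamma$ and $\Gamma'$ are distinct and
  overlap.

  A cone that occurs in only one array overlaps a different cone of the
  other. So it suffices to show that $\xi_\Gamma=\xi_{\Gamma'}=0$ for
  every distinct overlapping pair. The boundary of one of the two meets
  the interior of the other; say $\partial\Gamma$ meets the interior of
  $\Gamma'$. It does so in a set of positive $\cH^{r-1}$-measure. Any of
  our cones whose boundary contains a point of this set overlaps $\Gamma'$
  and differs from it, so its coefficient is $-\xi_{\Gamma'}$. The second
  identity now gives $\xi_{\Gamma'}=0$, and then $\xi_\Gamma=0$.
\end{proof}

\begin{lemma}\label{rigid}
  There is an $h$ with the following property. If $P,P'\in\cP_h$ and
  $N(P)\cap N(P')\neq\{0\}$, then $P$ and $P'$ have the same set of cones.
\end{lemma}

\begin{proof}
  Consider the pairs of conical arrays that have different sets of cones
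  and satisfy $N(P)\cap N(P')\neq\{0\}$. Divide them into finitely many
  semialgebraic sets $\cS$, according to the numbers $n,n'$ of cones and
  to which cones of $P$ equal which cones of $P'$. Fix $\cS$, and let $s$
  be the total number of distinct cones.

  If there is a common cone, let $E=s-1$, and consider the $E$ differences
  between the value of $\varphi_h$ at one common cone and its values at
  the other cones. The $s$ vectors $\bar x(\Gamma)$ satisfy two
  independent linear relations, one from each array. So
  $\dim(N(P)+N(P'))\leq s-2$ by Lemma~\ref{normals}.

  If there is no common cone, let $E=s-2$, and consider the $n-1$ and
  $n'-1$ such differences within the two arrays, taken from their first
  cones. Since $N(P)$ and $N(P')$ meet nontrivially, Lemma~\ref{normals}
  gives $\dim(N(P)+N(P'))\leq(n-1)+(n'-1)-1=s-3$.

  In both cases $E\leq2m$, and the pair is described by fewer than $m^2$
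  gradients, which lie in the span of $E-1$ vectors. Therefore
  \[
    \dim\cS\leq(E-1)(r+m^2).
  \]
  The chosen differences define a linear map
  $L_{P,P'}\colon h\mapsto L_{P,P'}h\in(\Reals^{r-1})^E$, which is onto by
  Lemma~\ref{independent}. If $P,P'\in\cP_h$, then
  $L_{P,P'}h\in\Lambda^E$. By \eqref{small}, the codimension of
  $\Lambda^E$ is at least $E(r-2A-3)$. This exceeds $\dim\cS$, because for
  $m\geq6$
  \[
    E(2A+3+m^2)\leq6m^3+24m^2-22m<10m^3-7\leq r .
  \]

  Let $\cS_0\subset\cS$ be compact. The set $O$ of those $h$ for which
  $L_{P,P'}h\notin\Lambda^E$ on all of $\cS_0$ is open, since $\Lambda$ is
  closed. We show that it is dense. Tuples of polynomials are dense in
  $C^2(\Sphere^{r-1})^{r-1}$; let $h^0$ be one. By continuity and
  compactness, there is a finite-dimensional space $H\ni h^0$ of such
  tuples on which $L_{P,P'}$ is onto for all $(P,P')\in\cS_0$. For
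  $h\in H$, Lemma~\ref{variation} expresses $\varphi_h(\Gamma)$ through
  derivatives of intrinsic volumes in a semialgebraic family, so it is
  definable. Hence the set
  \[
    \{(P,P',h)\in\cS\times H:L_{P,P'}|_H\text{ is onto and }L_{P,P'}h\in\Lambda^E\}
  \]
  is definable, of dimension at most
  $\dim\cS+\dim H-E(r-2A-3)<\dim H$. Its projection to $H$ is nowhere
  dense, so $h^0$ is in the closure of $O$.

  Each $\cS$ is a countable union of compact sets. By Baire's theorem,
  some $h$ belongs to all the corresponding sets $O$.
\end{proof}

\section{Equivariant Topology}

Fix $h$ as in Lemma~\ref{rigid}. So far the arithmetic of $n$ has played
no role. It enters through the following theorem, in which the symmetric
group $\Sigma_n$ permutes the factors of $(\Reals^2)^n$.

\begin{theorem}[{\cite[Theorem~2.2]{aks}}]\label{top}
  If $n$ is not a prime power and $X$ is a finite simplicial complex with
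  a free simplicial action of $\Sigma_n$, then there is a continuous
  $\Sigma_n$-equivariant map $X\to(\Reals^2)^n$ that misses the diagonal
  $\{(v,\ldots,v):v\in\Reals^2\}$.
\end{theorem}

Let $\cG$ be the set of convex functions $G\colon\Reals^r\to(0,\infty)$
such that $G(x)>G(0)$ whenever $|x|\geq1/2$. For a cone $\Gamma$, put
$\uG(\Gamma)=\min_\Gamma G$. This minimum is attained in $\{|x|<1/2\}$.

\begin{lemma}\label{three}
  There are disjoint finite index sets $I_1,I_2,I_3$ and functions
  $G_\beta\in\cG$ such that no $P\in\cP_h$ has cones agreeing in each of
  the three functionals
  \[
    f_k=\sum_{\beta\in I_k}\uG_\beta\qquad(k=1,2,3).
  \]
\end{lemma}

\begin{proof}
  Let $\cX$ be the set of all cones of arrays in $\cP_h$, metrized by the
  Hausdorff distance between their intersections with $B^r$. It is
  compact, and the functions $\uG$ are continuous on it.

  Fix $n$. The points $\bar x(\Gamma_1),\ldots,\bar x(\Gamma_n)$ associated
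  with an array in $\cP_h$ are distinct. By compactness, for some $L$ all
  these tuples lie in
  \[
    X=\{(x_1,\ldots,x_n):\|x_i\|_\infty\leq L,\ \|x_i-x_k\|_\infty\geq1/L\text{ for }i\neq k\}.
  \]
  This polyhedron has a $\Sigma_n$-invariant triangulation, and the action
  is free. Let $\Phi=(\Phi_1,\ldots,\Phi_n)$ be the map given by
  Theorem~\ref{top}, and define
  \[
    \psi\colon\cX\to\Reals^2,\qquad
    \psi(\Gamma_i)=\Phi_i\bigl(\bar x(\Gamma_1),\ldots,\bar x(\Gamma_n)\bigr).
  \]
  By Lemma~\ref{rigid}, a cone in $\cX$ determines the other cones of its
  array up to order. Since $\Phi$ is equivariant, $\psi$ is well defined.
  It is continuous, because $(P,i)\mapsto\Gamma_i$ is a quotient map from
  a compact space onto $\cX$. For no $P\in\cP_h$ is $\psi$ constant on the
  cones of $P$. By compactness, this remains true for every map uniformly
  close to $\psi$.

  We claim that the functions $\uG$ span a dense subspace of $C(\cX)$. By
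  the Hahn--Banach theorem, it is enough to show that a finite signed Borel
  measure $\sigma$ on $\cX$ that annihilates them is zero. Let
  $|x_0|<1/5$, and let $p(\Gamma)$ be the nearest point to $x_0$ in
  $\Gamma$. If $g$ is smooth with compact support, then
  \[
    G_\tau(x)=1+|x-x_0|^2+\tau g(x)
  \]
  belongs to $\cG$ for small $\tau\geq0$. The quotient
  $(\uG_\tau(\Gamma)-\uG_0(\Gamma))/\tau$ lies between the values of $g$
  at the two minimizers, so it converges boundedly to $g(p(\Gamma))$. Thus
  $\sigma$ annihilates all the functions $g\circ p$, and the push-forward
  $p_*\sigma$ is zero.

  Let $\cX(x_0)$ be the set of those $\Gamma\in\cX$ for which
  $x_0\notin\Gamma$ and $p(\Gamma)$ is in the relative interior of a
  facet. Suppose that $\Gamma\in\cX(x_0)$, $\Gamma'\in\cX$ and
  $p(\Gamma')=p(\Gamma)$. Both cones lie in the halfspace
  $\langle\,\cdot\,,v\rangle\leq0$, where $v=x_0-p(\Gamma)\neq0$. So
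  $v\in N(\Gamma)\cap N(\Gamma')$, and by Lemma~\ref{rigid} the two cones
  belong to one partition. But $\Gamma$ contains a neighborhood of
  $p(\Gamma)$ in that halfspace, so their interiors meet, and
  $\Gamma'=\Gamma$.

  It follows that every compact set $Y\subset\cX(x_0)$ equals
  $p^{-1}(p(Y))$, and so $\sigma(Y)=0$. The set $\cX(x_0)$ is a countable
  union of compact sets: bound from below both $|v|$ and the radius of the
  neighborhood just mentioned. By regularity, $|\sigma|(\cX(x_0))=0$. The
  sets $\cX(x_0)$ with rational $x_0$ cover $\cX$, so $\sigma=0$. This
  proves the claim.

  Since $\cG$ is closed under multiplication by positive numbers, we can
  approximate $\psi$ by a map $(\psi_1^+-\psi_1^-,\psi_2^+-\psi_2^-)$, in
  which each $\psi_i^\pm$ is a finite sum of functions $\uG$. Put
  \[
    f_1=\psi_1^-+\psi_2^-,\qquad f_2=\psi_1^++\psi_2^-,\qquad f_3=\psi_1^-+\psi_2^+ .
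  \]
  The approximating map is $(f_2-f_1,f_3-f_1)$, and the lemma follows.
\end{proof}

It remains to build $f_1,f_2,f_3$ into the body. Let
$I=I_1\cup I_2\cup I_3$. Let $\Pi$ be a regular polygon with more than
$|I|$ sides, inscribed in the disc of radius $1/4$, and assign a different
side to each $\beta\in I$. For $\beta\in I_k$, let $s_\beta$ be the affine
function of $z^k$ that vanishes on this side, is positive inside $\Pi$,
and has gradient of length $(\text{side length})/\area(\Pi)$. For fixed
$c>0$, the strip $\{s_\beta<\kappa c\}$ then occupies the fraction
$\kappa c+O(\kappa^2)$ of $\Pi$. Given a convex body $K'$ with
\begin{equation}\label{sandwich}
  \tfrac34B^d\cap\{z\in\Pi^3\}\subset K'\subset2B^d\cap\{z\in\Pi^3\},
\end{equation}
define
\[
  K'_\kappa=K'\cap\{s_\beta(z)\geq\kappa\,G_\beta(x)\text{ for all }\beta\in I\}.
\]
For small $\kappa>0$ this is a convex body, and it tends to $K'$ as
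$\kappa\to0$.

\begin{lemma}\label{shave}
  Every $P\in\cP_h$ has an open neighborhood $\cU_P$ in the space of
  arrays, independent of $\Pi$ and $K'$, with the following property. For
  all $\Pi$ and $K'$ as above and all sufficiently small $\kappa>0$, no
  $\ell\in\cU_P$ has pieces $K'_\kappa\cap C_i(\ell)$ agreeing in each of
  $a_1,a_2,a_3$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{three}, for some $k$ the functional $F=f_1+\dots+f_k$ is
  not constant on the cones $\Gamma_i$ of $P$. Let
  $J=I_1\cup\dots\cup I_k$. Choose $\eps>0$ smaller than all the
  $\uG_\beta(\Gamma_i)$, and such that two of the values $F(\Gamma_i)$
  differ by more than $2|J|\eps$. For $\beta\in J$, choose a point
  $x_{i\beta}$ in the interior of $\Gamma_i$ with $|x_{i\beta}|<1/2$ and
  $G_\beta(x_{i\beta})<\uG_\beta(\Gamma_i)+\eps$. By compactness, there is
  an open neighborhood $\cU_P$ of $P$ such that, for all $\ell\in\cU_P$,
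  all $i$ and all $\beta\in J$,
  \begin{enumerate}
  \item[(i)] $G_\beta(x)\geq\uG_\beta(\Gamma_i)-\eps$ at every point
    $(w,x)$ of $C_i(\ell)\cap2B^d$;
  \item[(ii)] $C_i(\ell)$ contains $Z\times\{0\}\times\{x_{i\beta}\}$.
  \end{enumerate}

  Let $M=K'_\kappa\cap C_i(\ell)$, and consider the two polytopes
  \[
    T^\pm=\{(z^1,\ldots,z^k)\in\Pi^k:s_\beta\geq\kappa(\uG_\beta(\Gamma_i)\pm\eps)\text{ for all }\beta\in J\}.
  \]
  By (i), $\pi_kM\subset T^-$. For a bound from the other side, let $L$ be
  the maximum of all the $G_\beta$ on $\frac12B^r$. The points of $\Pi^k$
  that lie in two of the strips $\{s_\beta<\kappa L\}$, $\beta\in J$, form
  a set of measure $O(\kappa^2)$. Take a point of $T^+$ outside this set.
  Let $\beta$ index the strip that contains it, or be any element of $J$
  if there is none. Complete it to a point of $\Reals^d$ by setting the
  remaining coordinates of $w$ to zero and $x=x_{i\beta}$.

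  This point lies in $C_i(\ell)$ by (ii). It lies in $K'$ by
  \eqref{sandwich}, since its squared norm is at most $3/16+1/4<9/16$. It
  satisfies the constraint of $K'_\kappa$ with index $\beta$, by the choice
  of $x_{i\beta}$. For every other index $\beta'\in I$ we have
  $s_{\beta'}\geq\kappa L$; when $\beta'\notin J$ this holds for small
  $\kappa$, because $s_{\beta'}$ is evaluated at the center of $\Pi$. So
  the point lies in $M$.

  Thus $\pi_kM$ contains $T^+$ up to a set of measure $O(\kappa^2)$.
  Computing the volumes of $T^\pm$, we obtain
  \[
    \Bigl|\frac{a_k(M)}{\area(\Pi)^k}-1+\kappa F(\Gamma_i)\Bigr|\leq\kappa|J|\eps+O(\kappa^2),
  \]
  uniformly in $\ell\in\cU_P$. By the choice of $\eps$, two pieces have
  different values of $a_k$ when $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{extra}]
  Cover the compact set $\cP_h$ by finitely many of the neighborhoods
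  $\cU_P$, and let $\cU$ be their union. Lemma~\ref{perturb} gives a body
  $K_*$ with $\cE(K_*)\subset\cU$. The body $K'=K_*\cap\{z\in\Pi^3\}$
  satisfies \eqref{sandwich}, and it tends to $K_*$ as the number of sides
  of $\Pi$ grows. By Lemma~\ref{compact}, we can fix $\Pi$ so that
  $\cE(K')\subset\cU$. By the same lemma, $\cE(K'_\kappa)\subset\cU$ for
  all small $\kappa$.

  Now Lemma~\ref{shave} shows that, for small $\kappa$, no array in
  $\cE(K'_\kappa)$ has pieces agreeing in each of $a_1,a_2,a_3$. By
  Lemma~\ref{stretch}, for large $\lambda$ the body $K=D_\lambda K'_\kappa$
  has no fair partition into $n$ pieces whenever $2\leq n\leq m$ and $n$ is
  not a prime power. This property is open, by Lemma~\ref{compact} and the
  continuity of the intrinsic volumes. If the number of pieces is a prime
  power, then every convex body has a fair partition
  by~\cite{ha,k,kha}. This proves Theorem~\ref{extra}, and
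  Theorem~\ref{main} follows by taking $m=n$.
\end{proof}

\subsection*{Remarks and questions}
By Hadwiger's characterization theorem~\cite{sch}, a partition is fair
exactly when every continuous valuation that is invariant under rigid
motions takes one value on all of its pieces. A remark in~\cite{ha}
suggests that the equipartition of $d$ measures into any number of parts
extends to continuous valuations in sufficiently general position.
Theorem~\ref{extra} shows that no such extension can cover the intrinsic
volumes, even for a generic body.

Our argument needs the dimension to be large compared with $n$, and we do
not claim that the bound $10n^3$ is sharp. For six pieces it gives
counterexamples in all dimensions $d\geq2160$, while there is none in the
plane~\cite{aak}. What is the smallest dimension of a counterexample? In
particular, we do not know whether every convex body in $\Reals^3$ has a
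fair partition into six pieces.

The proof does not use $V_1,V_3,V_5$ or $V_7$, but it uses all the other
intrinsic volumes. The volume and any one other intrinsic volume can
always be equalized~\cite{aak}. Can the volume and two others already
fail?

\end{document}
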